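\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The order of line coverings of the lattice cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $t(n,d)$ be the least number of points of $[n]^d$ whose connecting lines
pass through every point of $[n]^d$. Erd\H{o}s and Purdy raised the problem
of estimating $t(n,2)$, and in 1991 Alon determined $t(n,d)$ for every fixed
$d\geq2$ up to a factor of order $\log n$. We close this gap by proving that
$t(n,d)=\Theta(n^{d(d-1)/(2d-1)})$; in particular, $t(n,2)=\Theta(n^{2/3})$.
More generally, if every covering line must contain $r$ chosen points, then
the minimum has order $(n^{d-1}r^d)^{d/(2d-1)}$, uniformly for
$2\leq r\leq n$.
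\end{abstract}

\section{Introduction}

We write $[n]$ for the set $\{1,\ldots,n\}$. All logarithms are natural, and
constants in asymptotic notation depend only on the dimension $d\geq2$.
A set $S$ \emph{$r$-covers} a point $x$ if some line through $x$ contains at
least $r$ points of $S$. For integers $2\leq r\leq n$, let $t_r(n,d)$ be the
least size of a set $S\subseteq[n]^d$ that $r$-covers every point of $[n]^d$.
Put $t(n,d)=t_2(n,d)$. Thus $t(n,d)$ is the least number of points of the
cube whose connecting lines cover the cube.

Erd\H{o}s and Purdy (see~\cite{Alon}) posed the planar problem. They
observed that $t(n,2)=\Omega(n^{2/3})$ and asked whether $t(n,2)=o(n)$.
Alon~\cite{Alon} answered this question using Diophantine approximation. He
proved in every dimension that
\[
 \Omega\bigl(n^{d(d-1)/(2d-1)}\bigr)\leq t(n,d)
 \leq O\bigl(n^{d(d-1)/(2d-1)}\log n\bigr),
\]
which leaves the order of $t(n,d)$ open. Related covering problems are
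surveyed in~\cite[Chapter~10]{BMP}, and Aichholzer, Eppstein and
Hainzl~\cite{AEH} returned to the planar problem under the name of geometric
domination. We know of no earlier improvement of Alon's upper bound.

We show that the logarithm can be removed in every dimension, and we find the
order of $t_r(n,d)$ for the whole range of $r$.

\begin{theorem}\label{thm:main}
For every integer $d\geq2$ there are positive constants $c_d$ and $C_d$ such
that, for all integers $2\leq r\leq n$,
\[
 c_d\bigl(n^{d-1}r^d\bigr)^{d/(2d-1)}\leq t_r(n,d)
 \leq C_d\bigl(n^{d-1}r^d\bigr)^{d/(2d-1)}.
\]
In particular, $t(n,d)=\Theta(n^{d(d-1)/(2d-1)})$ and
$t(n,2)=\Theta(n^{2/3})$.
\end{theorem}

The upper bound resembles the construction that Geneson~\cite{Geneson} used for
long rainbow arithmetic progressions. He replaces each common difference by
a multiple lying in a small set $\mathcal A$, and he splits the integers into
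residue lanes modulo a prime $M$. Since a progression with difference prime
to $M$ visits every lane, the structure that deals with a member of
$\mathcal A$ can be confined to a bounded number of lanes. Multiplicative
covers of the integers of this kind were studied earlier by Erd\H{o}s and
Spencer~\cite{ES}.

We work with vectors. Modulo a prime $M$, every nonzero residue
$x$ has a nonzero multiple $v$ in a small box $\mathcal A$. The progression
$x,x+v,x+2v,\ldots$ then visits the lane $M\mathbb Z^d$ once in every $M$
steps, so that this single lane covers $x$. In the plane with $r=2$, one
takes $M$ of order $n^{2/3}$. Then $v$ has length $O(n^{1/3})$, successive
visits are at distance $O(n)$, and the lane has $O(n^{2/3})$ points in the
square. Geneson obtains his cover by grouping primes into blocks. We do not
need that count, because modulo a prime the cover follows from the
pigeonhole principle, as in Thue's lemma. The remaining work is to keep the
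visits inside the cube when $x$ is near its boundary.

The lower bound for $r=2$ is due to Alon. We extend it to all $r$ by
combining a count of directions with the polynomial partitioning theorem of
Guth and Katz~\cite{GK}. Polynomial partitioning was applied to $r$-rich
lines in higher dimensions by Hablicsek and Scherr~\cite{HS}.

\section{A multiplicative cover modulo a prime}\label{sec:cover}

Let $M$ be a positive integer and let $h=(h_1,\ldots,h_d)$ be a vector of
integers. Call the pair $(M,h)$ \emph{admissible} if $M$ is prime and
\begin{equation}\label{eq:admissible}
 1\leq h_i<M\quad(1\leq i\leq d),\qquad h_1\cdots h_d\geq M^{d-1}.
\end{equation}
Put
\[
 \mathcal A(h)=\{v\in\mathbb Z^d\setminus\{0\}:
                 |v_i|\leq h_i\text{ for all }i\},
\]
and let $\mathcal A^+(h)$ consist of the members of $\mathcal A(h)$ with no
negative coordinate. A \emph{lane} is a coset of $M\mathbb Z^d$ in
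$\mathbb Z^d$. Congruences between vectors are read coordinatewise.

\begin{lemma}\label{lem:cover}
Let $(M,h)$ be admissible. For every $x\in\mathbb Z^d$ there are
$v\in\mathcal A(h)$ and an integer $0\leq j<M$ such that
\[
                         x+jv\equiv0\pmod M.
\]
\end{lemma}

\begin{proof}
If $x\equiv0\pmod M$, take $j=0$ and any $v\in\mathcal A(h)$. Otherwise $x$
generates a subgroup of order $M$ in $\mathbb Z_M^d$, and the quotient by
this subgroup has $M^{d-1}$ elements. By \eqref{eq:admissible}, there are
\[
                 (h_1+1)\cdots(h_d+1)>M^{d-1}
\]
integer vectors $u$ with $0\leq u_i\leq h_i$ for all $i$. Two of them have
the same image in the quotient. Their difference $v$ belongs to
$\mathcal A(h)$ and satisfies $v\equiv ax\pmod M$ for some integer $a$.

Since $v\neq0$ and $|v_i|<M$ for all $i$, we have $v\not\equiv0\pmod M$.
Hence $M\nmid a$. As $M$ is prime, there is an integer $0\leq j<M$ with
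$ja\equiv-1\pmod M$, and then $x+jv\equiv(1+ja)x\equiv0\pmod M$.
\end{proof}

Lemma~\ref{lem:cover} gives no control over the signs of the coordinates of
$v$. We can prescribe them at the cost of using logarithmically many lanes.
The proof uses the standard random covering of a group by translates.

\begin{lemma}\label{lem:positive-cover}
Let $(M,h)$ be admissible. There is a union $\Lambda^+$ of at most
$2^dd\log M+1$ lanes such that, for every $x\in\mathbb Z^d$, there are
$v\in\mathcal A^+(h)$ and an integer $0\leq j<M$ with $x+jv\in\Lambda^+$.
\end{lemma}

\begin{proof}
For $\sigma\in\{-1,1\}^d$, put
\[
 G_\sigma=\{-jv\bmod M:\ 0\leq j<M,\ v\in\mathcal A(h),\
              \sigma_iv_i\geq0\text{ for all }i\}\subseteq\mathbb Z_M^d.
\]
By Lemma~\ref{lem:cover}, these $2^d$ sets cover $\mathbb Z_M^d$. They all
have the same size, since changing the signs of some coordinates maps any one
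of them bijectively onto any other. Thus $G=G_{(1,\ldots,1)}$ has at least
$2^{-d}M^d$ elements.

Put $N=\lfloor2^dd\log M\rfloor+1$, and choose $c_1,\ldots,c_N$ independently
and uniformly from $\mathbb Z_M^d$. A given residue lies in none of the sets
$c_s+G$ with probability at most
\[
                 (1-2^{-d})^N\leq\exp(-2^{-d}N)<M^{-d}.
\]
There are $M^d$ residues, so for some choice the sets $c_s+G$ cover
$\mathbb Z_M^d$. Let $\Lambda^+$ be the union of the lanes $c_1,\ldots,c_N$
for this choice. Every $x\in\mathbb Z^d$ satisfies $x\equiv c_s-jv\pmod M$
for some $s$, some $0\leq j<M$ and some $v\in\mathcal A^+(h)$, and then
$x+jv\in\Lambda^+$.
\end{proof}

\section{The lane construction}\label{sec:lanes}

In this section and the next, put
\[
 \alpha=\frac{d-1}{2d-1},\qquad \delta=\frac1{4d},\qquad m_0=16^{4d}.
\]
Let $m\geq m_0$ be real. A \emph{shape} is a vector $L=(L_1,\ldots,L_d)$ of
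real numbers with
\[
                 m^{1-\delta}\leq L_i\leq m\qquad(1\leq i\leq d),
\]
and its \emph{volume} is $V=L_1\cdots L_d$. We first fit an admissible pair
to each shape.

\begin{lemma}\label{lem:parameters}
For every shape $L$ of volume $V$, there is an admissible pair $(M,h)$ such
that
\[
 Mh_i\leq L_i\quad(1\leq i\leq d),\qquad \frac V{M^d}\leq4^dV^\alpha.
\]
\end{lemma}

\begin{proof}
Put $U=V^{1/(2d-1)}$. Since $V\geq m^{d(1-\delta)}$ and $m\geq m_0$,
\begin{equation}\label{eq:U-lower}
 U^2\geq m^{2d(1-\delta)/(2d-1)}=m^{1+1/(4d-2)}\geq16m.
\end{equation}
In particular $U\geq4$, so Bertrand's postulate gives a prime $M$ with
$U/4<M\leq U/2$. Put $h_i=\lfloor L_i/M\rfloor$. Then $Mh_i\leq L_i$, and
\[
                 \frac V{M^d}\leq\frac{4^dV}{U^d}=4^dV^\alpha.
\]

It remains to check \eqref{eq:admissible}. Since $V\leq m^d$,
\[
 M\leq m^{d/(2d-1)}\leq m^{2/3}\leq m^{1-\delta}\leq L_i.
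\]
Hence $h_i\geq1$ and $h_i\geq L_i/(2M)$. By \eqref{eq:U-lower}, $M^2>m$, so
$h_i\leq m/M<M$. Finally, $V=U^{2d-1}\geq(2M)^{2d-1}$ gives
\[
 h_1\cdots h_d\geq\frac V{(2M)^d}\geq(2M)^{d-1}\geq M^{d-1}.
 \qedhere
\]
\end{proof}

Let $r\geq2$ be an integer. An \emph{$L$-box} is a product
$I_1\times\cdots\times I_d$, where each $I_i$ is a set of at most $4rL_i$
consecutive integers.

\begin{lemma}\label{lem:lanes}
For every shape $L$ of volume $V$, there are sets
$\Lambda,\Lambda^+\subseteq\mathbb Z^d$ with the following properties.
\begin{enumerate}
\item Every $L$-box contains at most $(20r)^dV^\alpha$ points of $\Lambda$
and at most $(2^dd\log m+1)(20r)^dV^\alpha$ points of $\Lambda^+$.
\item Every $x\in\mathbb Z^d$ lies on a line containing $r$ distinct points
$y\in\Lambda$ such that $|y_i-x_i|\leq rL_i$ for all $i$.
\item Every $x\in\mathbb Z^d$ lies on a line containing $r$ distinct points
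$y\in\Lambda^+$ such that $0\leq y_i-x_i\leq rL_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $(M,h)$ from Lemma~\ref{lem:parameters}. Let $\Lambda=M\mathbb Z^d$, and
let $\Lambda^+$ be given by Lemma~\ref{lem:positive-cover}. Note that
$M\leq L_i\leq m$ for all $i$.

A set of at most $4rL_i$ consecutive integers has at most
$4rL_i/M+1\leq5rL_i/M$ members in any residue class modulo $M$. Therefore a
lane meets an $L$-box in at most
\[
                 (5r)^d\frac V{M^d}\leq(20r)^dV^\alpha
\]
points. This proves the first property.

Given $x\in\mathbb Z^d$, take $v$ and $j$ from Lemma~\ref{lem:cover}. The
points
\[
                 x+(j+sM)v\qquad(0\leq s<r)
\]
lie on a line through $x$. They are distinct because $v\neq0$, and they all
belong to the same lane as $x+jv$, hence to $\Lambda$. Since
$0\leq j+sM<rM$, the $i$th coordinate of each differs from $x_i$ by at most
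$rMh_i\leq rL_i$. This proves the second property.

For the third, use the same points with $v$ and $j$ taken from
Lemma~\ref{lem:positive-cover}. They belong to $\Lambda^+$, and no coordinate
of $(j+sM)v$ is negative.
\end{proof}

\section{Proof of the upper bound}

Points far from the boundary are grouped by their dyadic distances to the
facets. Each group needs one lane, and the costs form a convergent series.
The remaining points lie in slabs that are thin enough to pay for the
logarithm in Lemma~\ref{lem:positive-cover}.

\begin{theorem}\label{thm:upper}
For all integers $2\leq r\leq n$,
\[
             t_r(n,d)=O\Bigl(\bigl(n^{d-1}r^d\bigr)^{d/(2d-1)}\Bigr).
\]
\end{theorem}

\begin{proof}
Put $m=n/r\geq1$. Then
\[
             \bigl(n^{d-1}r^d\bigr)^{d/(2d-1)}=r^dm^{d\alpha}.
\]
The whole cube $r$-covers each of its points by an axis-parallel line. If
$m<m_0$, this gives $t_r(n,d)\leq r^dm^d\leq m_0^dr^dm^{d\alpha}$. We may
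therefore assume that $m\geq m_0$, so that $m^{1-\delta}\leq m/16$.

For $u\in[n]$, put $\rho(u)=\min\{u-1,n-u\}$. Call $x\in[n]^d$ an
\emph{inner} point if $\rho(x_i)\geq2rm^{1-\delta}$ for all $i$, and an
\emph{outer} point otherwise.

We first cover the inner points. Consider each vector
$a=(a_1,\ldots,a_d)$ of positive integers for which
\[
                 L(a)=(2^{-a_1}m,\ldots,2^{-a_d}m)
\]
is a shape. Let $\Lambda(a)$ be the set $\Lambda$ that
Lemma~\ref{lem:lanes} supplies for this shape, and put
\[
 S_a=\{y\in\Lambda(a)\cap[n]^d:\rho(y_i)<3rL_i(a)\text{ for all }i\}.
\]
The condition on $y_i$ confines it to two intervals, each containing at most
$3rL_i(a)+1\leq4rL_i(a)$ integers. Thus $S_a$ lies in a union of $2^d$
$L(a)$-boxes, and the first property in Lemma~\ref{lem:lanes} gives
\[
 |S_a|\leq(40r)^dm^{d\alpha}\,2^{-\alpha(a_1+\cdots+a_d)}.
\]
Let $S_{\mathrm{in}}$ be the union of the sets $S_a$. Since $\alpha\geq1/3$,
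we have $\sum_{b\geq1}2^{-\alpha b}\leq(2^{1/3}-1)^{-1}<4$, and so
\begin{equation}\label{eq:inner}
                 |S_{\mathrm{in}}|\leq(160r)^dm^{d\alpha}.
\end{equation}

Let $x$ be an inner point. For each $i$, choose the integer $a_i$ for which
$L_i=2^{-a_i}m$ satisfies
\[
                 rL_i\leq\rho(x_i)<2rL_i.
\]
Since $2rm^{1-\delta}\leq\rho(x_i)<rm/2$, we have $m^{1-\delta}<L_i<m/2$.
Hence each $a_i$ is positive and $L=L(a)$ is a shape. By the second property
in Lemma~\ref{lem:lanes}, a line through $x$ contains $r$ points
$y\in\Lambda(a)$ with $|y_i-x_i|\leq rL_i$ for all $i$. These points lie in
$[n]^d$ because $rL_i\leq\rho(x_i)$. They also satisfy
$\rho(y_i)\leq\rho(x_i)+rL_i<3rL_i$, so they belong to $S_a$. Thus
$S_{\mathrm{in}}$ $r$-covers every inner point.

We next cover the outer points. Put
\[
 X=\{x\in[n]^d:x_1\leq3rm^{1-\delta}\text{ and }
              x_i\leq(n+1)/2\text{ for all }i\}.
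\]
Every outer point can be moved into $X$ by applying the reflection
$u\mapsto n+1-u$ to some coordinates and then, if necessary, exchanging the
first coordinate with another. There are $d2^d$ such symmetries of the cube,
and they map lines to lines. It therefore suffices to $r$-cover $X$ by a
subset of the cube and to take $d2^d$ images of that subset.

Use the shape $L=(m^{1-\delta},m/3,\ldots,m/3)$, whose volume is at most
$m^{d-\delta}$. Take $\Lambda^+$ from Lemma~\ref{lem:lanes}, and put
\[
                 B=\{y\in[n]^d:y_1\leq4rL_1\}.
\]
Since $n=3rL_i$ for $i\geq2$, the set $B$ is an $L$-box. Hence
\begin{equation}\label{eq:outer}
 |\Lambda^+\cap B|\leq(2^dd\log m+1)(20r)^dm^{(d-\delta)\alpha}
 =O(r^dm^{d\alpha}),
\end{equation}
where the last step uses $\log m=O(m^{\delta\alpha})$.

Let $x\in X$. By the third property in Lemma~\ref{lem:lanes}, a line through
$x$ contains $r$ points $y\in\Lambda^+$ with $x_i\leq y_i\leq x_i+rL_i$ for
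all $i$. As $n\geq m_0$, these points satisfy
\[
 1\leq y_1\leq4rL_1\leq n,\qquad
 1\leq y_i\leq\frac{n+1}2+\frac n3\leq n\quad(i\geq2).
\]
They therefore lie in $B$, and $\Lambda^+\cap B$ $r$-covers $X$.

The union of $S_{\mathrm{in}}$ with the $d2^d$ images of $\Lambda^+\cap B$ is
a subset of $[n]^d$ that $r$-covers every point of $[n]^d$. By
\eqref{eq:inner} and \eqref{eq:outer}, its size is $O(r^dm^{d\alpha})$.
\end{proof}

\section{Proof of the lower bound}

For a real polynomial $f$ in $d$ variables, let $Z(f)$ be its zero set in
$\mathbb R^d$. The connected components of $\mathbb R^d\setminus Z(f)$ are
called \emph{cells}. We use two known results. The first is the polynomial
partitioning theorem~\cite[Theorem~4.1]{GK}, stated in terms of the degree.
When $D$ is bounded, a constant polynomial suffices.

\begin{lemma}[Guth and Katz]\label{lem:partition}
There is a constant $K_d$ such that, for every finite set
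$S\subset\mathbb R^d$ and every real $D>0$, there is a nonzero polynomial
of degree at most $D$ each of whose cells contains at most $K_d|S|/D^d$
points of $S$.
\end{lemma}

The second is the Schwartz--Zippel bound~\cite{Schwartz}: a nonzero
polynomial of degree at most $D$ vanishes at no more than $Dn^{d-1}$ points
of $[n]^d$.

Suppose that a line $\ell$ contains two points of $[n]^d$. Its \emph{height}
$H(\ell)$ is the largest absolute value of a coordinate of its primitive
integer direction vector. We have $H(\ell)\leq n-1$, and therefore
\begin{equation}\label{eq:line-size}
 |\ell\cap[n]^d|\leq\frac{n-1}{H(\ell)}+1\leq\frac{2n}{H(\ell)}.
\end{equation}

\begin{lemma}\label{lem:directions}
Let $y\in[n]^d$, and let $\mathcal L$ be a set of at most $Q$ lines, each
containing $y$ and another point of $[n]^d$. Then
\[
             \sum_{\ell\in\mathcal L}\frac1{H(\ell)}\leq6Q^{1-1/d}.
\]
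\end{lemma}

\begin{proof}
Distinct lines through $y$ have distinct directions. For each positive
integer $H$, at most $(2H+1)^d\leq(3H)^d$ of them have height at most $H$.
If the lines are listed in nondecreasing order of height, the $i$th line
therefore has height at least $i^{1/d}/3$. The sum is at most
\[
 3\sum_{1\leq i\leq Q}i^{-1/d}\leq3\int_0^Qu^{-1/d}\,du
 =\frac{3d}{d-1}Q^{1-1/d}\leq6Q^{1-1/d}.
 \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
For all integers $2\leq r\leq n$,
\[
        t_r(n,d)=\Omega\Bigl(\bigl(n^{d-1}r^d\bigr)^{d/(2d-1)}\Bigr).
\]
\end{theorem}

\begin{proof}
Suppose that $S\subseteq[n]^d$ $r$-covers every point of $[n]^d$. Apply
Lemma~\ref{lem:partition} with $D=r/4$. It gives a nonzero polynomial $f$ of
degree at most $r/4$ each of whose cells contains at most
\[
                         Q=\frac{4^dK_d|S|}{r^d}
\]
points of $S$. Let $\mathcal L$ be the set of lines that contain at least $r$
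points of $S$ and are not contained in $Z(f)$. The Schwartz--Zippel bound
shows that $Z(f)$ contains at most $rn^{d-1}/4\leq n^d/4$ points of $[n]^d$.
Every other point of $[n]^d$ lies on a line of $\mathcal L$. Hence
\eqref{eq:line-size} gives
\begin{equation}\label{eq:covered}
             \frac34n^d\leq\sum_{\ell\in\mathcal L}\frac{2n}{H(\ell)}.
\end{equation}

For $y\in S\setminus Z(f)$, let $\mathcal L_y$ be the set of lines joining
$y$ to another point of $S$ in the same cell. Then $|\mathcal L_y|\leq Q$.
We claim that every $\ell\in\mathcal L$ belongs to $\mathcal L_y$ for at
least $r/4$ points $y$.

To see this, list $r$ points $y^{(1)},\ldots,y^{(r)}$ of $S$ in their order
along $\ell$, and consider the $r-1$ closed segments
$[y^{(i)},y^{(i+1)}]$. The restriction of $f$ to $\ell$ is not identically
zero, so it has at most $\lfloor r/4\rfloor$ zeros. Each zero belongs to at
most two of the segments. Thus the number of segments that avoid $Z(f)$ is at
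least
\[
                         r-1-2\lfloor r/4\rfloor\geq r/4.
\]
Here the inequality is immediate for $r=2$ and $r=3$, and for $r\geq4$ it
follows from $r/2-1\geq r/4$. If $[y^{(i)},y^{(i+1)}]$ avoids $Z(f)$, then
its endpoints lie in one cell, so $\ell\in\mathcal L_{y^{(i)}}$. This proves
the claim.

Combining the claim with \eqref{eq:covered} and Lemma~\ref{lem:directions},
we obtain
\[
 \frac34n^d
 \leq\frac{8n}r\sum_{y\in S\setminus Z(f)}\ \sum_{\ell\in\mathcal L_y}
        \frac1{H(\ell)}
 \leq\frac{48n|S|}r\,Q^{1-1/d}
 =48(4^dK_d)^{1-1/d}\,\frac{n|S|^{2-1/d}}{r^d}.
\]
Therefore $|S|^{(2d-1)/d}=\Omega(n^{d-1}r^d)$, as required.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove
Theorem~\ref{thm:main}.

\end{document}
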